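\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[a4paper,margin=1.3in]{geometry}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\SIG}{\boldsymbol\Sigma}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Regularity without Uniformization}
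\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller and Schlicht proved that, for proper idealized forcings $\PP_I$, projective uniformization up to $I$ amounts to $I$-measurability of the projective sets together with $1$-step absoluteness for $\PP_I$. We extend their theorem to all $\PP_I$ with the countable covering property. Our main result is that the absoluteness clause cannot be removed, even for Cohen forcing: in a c.c.c.\ extension of $L$, all projective sets have the Baire property, but some total $\Pi^1_2$ relation has no Borel uniformization on any nonmeager set. This complexity is optimal. We also find a definable c.c.c.\ ideal in a Solovay model for which a projective set is not measurable. Thus both questions posed by M\"uller and Schlicht have negative answers.
\end{abstract}

\maketitle

\section{Introduction}

Models in which the definable sets of reals are regular tend to satisfy a choice principle as well: definable relations have Borel selectors on large sets. Solovay \cite{So} proved this for measure and category in his model. Shelah \cite{Sh84} obtained the Baire property for all projective sets without an inaccessible cardinal, and he obtained the selection principle for category in a second model; see also \cite{JR}. M\"uller and Schlicht \cite{MS} related the two properties through generic absoluteness.

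Throughout, $I$ is a $\sigma$-ideal of Borel subsets of $2^\omega$ that contains the singletons but not $2^\omega$. The forcing $\PP_I$ consists of the Borel sets outside $I$, ordered by inclusion. We write $p[R]$ for the domain of a relation $R$.

\begin{definition}\label{def:unif}
A set $S\subseteq 2^\omega$ is \emph{$I$-measurable} if densely many $B\in\PP_I$ are contained in $S$ or disjoint from $S$. For a pointclass $\Gamma$, \emph{$\Gamma$ uniformization up to $I$} says that for each $R\subseteq 2^\omega\times2^\omega$ in $\Gamma$, densely many $B\in\PP_I$ are disjoint from $p[R]$ or are the domain of a Borel function contained in $R$.
\end{definition}

The main theorem of \cite{MS}, in its level-by-level form \cite[Theorem 4.2]{MS}, is the equivalence below for proper $\PP_I$. Our first result weakens this hypothesis. A forcing has the \emph{countable covering property} if each countable set of ordinals in a generic extension is contained in a countable set of the ground model. Internal absoluteness is recalled in Definition \ref{def:IA}.

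\begin{theorem}\label{thm:cover}
Suppose that $\PP_I$ has the countable covering property. For each $n\geq1$, the following are equivalent.
\begin{enumerate}
\item Internal $\Sigma^1_n$ $\PP_I$-absoluteness.
\item $\SIG^1_n$ uniformization (equivalently, $\PI^1_{n-1}$ uniformization) up to $I$.
\item All $\SIG^1_n$ sets are $I$-measurable, and $1$-step $\Sigma^1_{n+1}$ $\PP_I$-absoluteness holds.
\end{enumerate}
For $n\leq2$, the absoluteness clause in \textup{(3)} can be omitted.
\end{theorem}

Under $\CH$ we have $|\PP_I|=\aleph_1$, so the hypothesis only says that $\PP_I$ preserves $\omega_1$. We give examples showing that it is strictly weaker than properness and that it cannot be dropped.

The best form of such a theorem would have no absoluteness clause at any level, so that regularity alone gives uniformization. Whether this holds for the projective sets and the meager ideal is \cite[Question 6.2]{MS}. Our main result shows that it fails at the first level not covered by Theorem \ref{thm:cover}.

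\begin{theorem}\label{thm:main}
There is a c.c.c.\ generic extension of $L$ in which the following hold.
\begin{enumerate}
\item Every set of reals definable from a countable sequence of ordinals has the Baire property. In particular, every projective set does.
\item There is a lightface $\Pi^1_2$ relation $R$ with $p[R]=2^\omega$ that contains no Borel function with a nonmeager Borel domain.
\end{enumerate}
\end{theorem}

In this model, $1$-step $\Sigma^1_4$ Cohen absoluteness and internal $\Sigma^1_3$ Cohen absoluteness fail. Hence, if $\ZFC$ is consistent, the absoluteness clause for the meager ideal is provably redundant exactly when $n\leq2$. Moreover, $L(\RR)$ of the model satisfies $\ZF+\DC$ and ``all sets of reals have the Baire property'', while no function there uniformizes $R$ on a comeager set. Indeed, such a function would be continuous on a dense $G_\delta$ set.

The relation $R$ asks for a decomposition of a given real as a sum of four reals that are random over $L$. We obtain the Baire property by Shelah's method of building a homogeneous algebra through amalgamation \cite[\S7]{Sh84}. The new ingredient is a chain condition, \emph{sweetness on average}, modelled on Shelah's sweetness and Stern's topological sweetness \cite{St,RS}. It holds for random forcing, passes easily through amalgamations and countable direct limits, and prevents large closed sets of random reals. For earlier work on perfect sets of random reals and products of random algebras, see Brendle and Judah \cite{BrJu}.

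Section \ref{sec:examples} contains two further examples. From an inaccessible cardinal, we obtain a model of $\ZF+\DC$ in which all sets of reals are Lebesgue measurable and uniformization up to null sets fails. The relation used there is not projective, and we leave the projective problem for measure open. We then answer \cite[Question 6.1]{MS}: in Solovay's model over the least inaccessible of $L$, projective uniformization and even projective measurability fail for some ordinal definable c.c.c.\ ideal.

\section{Internal absoluteness without properness}

We write $\bar M$ for the transitive collapse of a countable $M\prec H_\theta$. A transitive model is \emph{$\Sigma^1_n$-correct} if it agrees with $V$ on all $\Sigma^1_n$ statements about its reals.

\begin{definition}[\cite{MS}]\label{def:IA}
\emph{Internal $\Sigma^1_n$ $\PP$-absoluteness} says that for all large regular $\theta$, there is a club of countable $M\prec H_\theta$ containing $\PP$ such that $\bar M[g]$ is $\Sigma^1_n$-correct whenever $g\in V$ is generic over $\bar M$ for the image of $\PP$. \emph{$1$-step $\Sigma^1_n$ $\PP$-absoluteness} says that $V$ agrees with its $\PP$-generic extensions on all $\Sigma^1_n$ statements about reals in $V$.
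\end{definition}

The forcing $\PP_I$ adds a real $\dot x$ such that a ground model Borel set belongs to the generic filter if and only if its reinterpretation contains $\dot x$ \cite[Proposition 2.1.2]{Za}. Let $M\prec H_\theta$ be countable with $I\in M$. A real $x$ is \emph{generic over $M$} if $x\in\bigcup(D\cap M)$ for all dense $D\subseteq\PP_I$ in $M$. The generic filters over $\bar M$ are exactly the images of the filters $\{B\in\PP_I\cap M\mid x\in B\}$ for such $x$. We denote the corresponding extension by $\bar M[x]$.

\begin{lemma}\label{lem:reading}
Suppose that $\PP_I$ has the countable covering property and $A\in\PP_I$.
\begin{enumerate}
\item[(a)] For dense sets $D_k$, $k<\omega$, there are $B\leq A$ and countable $E_k\subseteq D_k$ with $B\subseteq\bigcup E_k$ for all $k$.
\item[(b)] For each name $\dot y$ for an element of $2^\omega$, there are $B\leq A$ and a Borel function $f\colon 2^\omega\to2^\omega$ with $B\Vdash\dot y=f(\dot x)$.
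\item[(c)] If $S$ is analytic and $A\Vdash\dot x\in S$, then some $B\leq A$ is contained in $S$.
\item[(d)] If $u\colon A\to2^\omega$ and all sets $\{x\in A\mid u(x)(k)=1\}$ are $I$-measurable, then $u$ is Borel on some $B\leq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By covering, there are $A'\leq A$ and a countable set $E$ such that $A'$ forces the generic filter to meet each $E_k=E\cap D_k$. Let $B=A'\cap\bigcap_k\bigcup E_k$. Then $A'\Vdash\dot x\in B$, so $B\notin I$.

(b) Apply (a) to the sets of conditions deciding $\dot y(k)$. Let $f(x)(k)=1$ if and only if $x$ lies in a member of $E_k$ that forces $\dot y(k)=1$.

(c) Write $S=p[F]$ with $F$ Borel. By (b), some $A'\leq A$ forces $(\dot x,f(\dot x))\in F$ for a Borel function $f$. Take $B=\{x\in A'\mid(x,f(x))\in F\}$.

(d) Apply (a) to the sets of conditions that are disjoint from $A$, or are subsets of $A$ on which $u(x)(k)$ is constant.
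\end{proof}

Properness yields a positive set of reals generic over a single model. It turns out that we may let the model vary with the real.

\begin{lemma}\label{lem:vary}
Suppose that $\PP_I$ has the countable covering property. Let $\mathcal C$ be a club of countable $M\prec H_\theta$ containing $I$, and let $A\in\PP_I$. There is $B\leq A$ such that each $x\in B$ is generic over some $M\in\mathcal C$.
\end{lemma}

\begin{proof}
Fix $F\colon[H_\theta]^{<\omega}\to H_\theta$ such that all countable sets closed under $F$ lie in $\mathcal C$. Let $G\ni A$ be generic over $V$. In $V[G]$, closing off gives a countable $N\subseteq H_\theta^V$ that is closed under $F$ and satisfies $D\cap G\cap N\neq\emptyset$ for all dense $D\in N$. Cover $N$ by a set $X\subseteq H_\theta^V$ that is countable in $V$ and closed under $F$.

In $V$, let $S$ be the set of all $x$ for which there is an $M\subseteq X$, closed under $F$, with $x\in\bigcup(D\cap M)$ for all dense $D\in M$. This requirement on $(x,M)$ is a countable Boolean combination of statements ``$a\in M$'' for $a\in X$ and ``$x\in B$'' for $B\in\PP_I\cap X$. So $S$ is analytic. In $V[G]$, the set $N$ witnesses that $\dot x^G$ lies in the reinterpretation of $S$. Hence some $A'\leq A$ forces $\dot x\in S$, and Lemma \ref{lem:reading}(c) applies.
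\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The first implication uses Lemma \ref{lem:vary}. The others adapt the arguments of \cite{MS}. We suppress real parameters.

(1) $\Rightarrow$ (2): Let $R$ be defined by a $\Sigma^1_n$ formula $\varphi$, and let $A\in\PP_I$. After shrinking $A$, either $A\Vdash\neg\exists y\,\varphi(\dot x,y)$, or $A\Vdash\varphi(\dot x,f(\dot x))$ for a Borel function $f$. Apply Lemma \ref{lem:vary} to a club of models that witness (1) and contain all these objects. If $x$ is in the resulting set $B$, the forced statement holds in some $\Sigma^1_n$-correct model $\bar M[x]$, and thus in $V$. So $B\cap p[R]=\emptyset$ or $f\res B\subseteq R$.

(2) $\Rightarrow$ (1): Let $x$ be generic over $M$. By Lemma \ref{lem:reading}(b), the reals of $\bar M[x]$ are the values $f(x)$ of the Borel functions $f\in M$. We show by induction on $i\leq n$ that $\bar M[x]$ is $\Sigma^1_i$-correct. For $i=1$ this is Mostowski absoluteness. For the inductive step, suppose that $\exists y\,\varphi(f(x),y)$ holds in $V$, where $\varphi$ is $\Pi^1_{i-1}$. It suffices to find a witness in $\bar M[x]$. Let $R=\{(x',y)\mid\varphi(f(x'),y)\}$. By genericity, $x$ lies in some $B\in M$ as in Definition \ref{def:unif}. Since $x\in p[R]$, there is a Borel function $h\subseteq R$ in $M$ with domain $B$. Then $h(x)$ is a witness.

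(1) and (2) $\Rightarrow$ (3): For measurability of $S$, uniformize $S\times\{0\}$. For absoluteness, take $M$ as in (1) and any generic $g$ over $\bar M$. Since $\bar M$ and $\bar M[g]$ are $\Sigma^1_n$-correct, $\Sigma^1_{n+1}$ statements pass upwards from $\bar M$ to $\bar M[g]$ and from $\bar M[g]$ to $V$. They pass from $V$ to $\bar M$ by elementarity. So $1$-step $\Sigma^1_{n+1}$ absoluteness holds in $\bar M$, and hence in $V$.

(3) $\Rightarrow$ (2): Let $R$ be $\SIG^1_n$ and $A\in\PP_I$. By measurability, we may assume $A\subseteq p[R]$. This is a $\Pi^1_{n+1}$ statement, so it persists to generic extensions. Thus some $A'\leq A$ forces $R(\dot x,f(\dot x))$ for a Borel function $f$. Take $B\leq A'$ contained in or disjoint from $\{x\mid R(x,f(x))\}$. Disjointness is a $\Pi^1_n$ statement and would persist as well, contrary to the choice of $A'$. So $f\res B\subseteq R$.

For $n=1$, statement (1) is true by Mostowski absoluteness, so all the statements are true. For $n\geq 2$, the two versions of (2) are equivalent, as an existential quantifier can be absorbed into the second coordinate. Finally, suppose that all $\SIG^1_2$ sets are $I$-measurable. By Kond\^o's theorem, each $\SIG^1_2$ relation is uniformized by a function with a $\SIG^1_2$ graph. Lemma \ref{lem:reading}(d) now gives (2) for $n=2$.
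\end{proof}

\begin{example}\label{ex:nonproper}
Some $\PP_I$ has the countable covering property but is not proper. Let $S\subseteq\omega_1$ be stationary and costationary. Let $\QQ_0$ add a club $C\subseteq S$ by countable closed initial segments. This forcing adds no countable sequences of ordinals. Fix almost disjoint infinite sets $a_\alpha\subseteq\omega$ for $\alpha<\omega_1$. Let $\QQ_1$ be almost disjoint coding \cite{JS} of $C$. Its conditions are pairs $(s,F)$ with $s\in2^{<\omega}$ and $F\subseteq C$ finite, stating that the generic real $x$ extends $s$ and that $x\cap a_\alpha\subseteq|s|$ for $\alpha\in F$. It is $\sigma$-centered and forces $C=\{\alpha\mid x\cap a_\alpha\text{ is finite}\}$.

The iteration $\QQ=\QQ_0*\dot\QQ_1$ has the countable covering property and destroys a stationary set. The conditions $(c,(s,F))$ with $F\subseteq c$ are dense, and membership of such a condition in the generic filter is a Borel property of $x$. So $\QQ$ is equivalent to $\PP_I$ for $I=\{B\mid\ \Vdash_\QQ\dot x\notin B\}$.
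\end{example}

\begin{example}
Theorem \ref{thm:cover} fails for arbitrary $\sigma$-ideals. Let $S$ be analytic and not Borel, and let $I$ consist of the Borel sets $B$ such that $B\cap S$ is Borel. Then $S$ is not $I$-measurable, although (1) holds for $n=1$.
\end{example}

\section{Sweetness on average}

From now on, an \emph{algebra} is a complete Boolean algebra, and $\bA\leq\BB$ means that $\bA$ is a complete subalgebra of $\BB$. A \emph{weighting} of a set $U$ is a finitely supported probability measure on $U$. If $\nu$ is a weighting of $U\subseteq\BB$ and $G$ is a generic filter, then $\nu(G)$ is the total weight of the conditions that lie in $G$.

\begin{definition}
A sequence $\langle U_k\mid k<\omega\rangle$ of subsets of $\BB^+$ \emph{concentrates at} $p$ if $p\in\bigcap_kU_k$ and, for every choice of weightings $\nu_k$ of $U_k$ in the ground model,
\[ p\Vdash\lim_{k\to\infty}\nu_k(\dot G)=1. \]
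Given a family $\cU$ of subsets of $\BB^+$, call $p$ \emph{good} if some sequence of members of $\cU$ concentrates at $p$. The algebra $\BB$ is \emph{sweet on average} if there is a countable $\cU$ for which the good conditions are dense.
\end{definition}

If $\bA\leq\BB$, then a sequence that concentrates at $p$ in $\bA$ also does so in $\BB$. For this reason, we shall not need any coherence between the witnesses $\cU$ for different algebras.

\begin{lemma}\label{lem:ccc}
Every algebra that is sweet on average is c.c.c.
\end{lemma}

\begin{proof}
Suppose that $Z$ is an uncountable antichain of good conditions. Since $\cU$ is countable, there is $p\in Z$ such that $U\cap Z\neq\{p\}$ for all $U\in\cU$. Let $\langle U_k\rangle$ concentrate at $p$, and let $\nu_k$ be the point mass at an element of $U_k\cap Z$ other than $p$. Then $p$ forces $\nu_k(\dot G)=0$ for all $k$, a contradiction.
\end{proof}

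\begin{lemma}\label{lem:random}
The measure algebra of $2^\omega$ is sweet on average.
\end{lemma}

\begin{proof}
The metric $\mu(p\mathbin\triangle q)$ on the nonzero elements is separable. Let $\cU$ be a countable base. Given $p$, choose $U_k\in\cU$ containing $p$ with diameter at most $2^{-k}$. For any weightings $\nu_k$ of $U_k$,
\[ \int_p\sum_k\nu_k\{q\mid r\notin q\}\,d\mu(r)=\sum_k\sum_q\nu_k(q)\,\mu(p\setminus q)\leq\sum_k2^{-k}<\infty. \]
So $\nu_k\{q\mid r\in q\}\to1$ for all $r\in p$ outside a Borel null set, and hence for the generic real.
\end{proof}

\begin{lemma}\label{lem:meets}
Suppose that $\BB_i\leq\BB$ is sweet on average for each $i<\omega$, and that the nonzero finite meets of elements of $\bigcup_i\BB_i$ are dense in $\BB$. Then $\BB$ is sweet on average.
\end{lemma}

\begin{proof}
Let $\cU_i$ be a witness for $\BB_i$. Let $\cU$ consist of the sets
\[ U^0\wedge\dots\wedge U^m=\{q_0\wedge\dots\wedge q_m\mid q_i\in U^i\}\setminus\{0\} \]
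for $m<\omega$ and $U^i\in\cU_i$. Every element of $\BB_i$ is a supremum of good conditions of $\BB_i$. So the nonzero meets $p=p_0\wedge\dots\wedge p_m$ with $p_i$ good in $\BB_i$ are dense in $\BB$.

Given such a $p$, let $\langle U^i_k\rangle_k$ concentrate at $p_i$, and put $U_k=U^0_k\wedge\dots\wedge U^m_k$. Let $\nu_k$ be weightings of $U_k$. Represent each point in the support of $\nu_k$ as a meet $q_0\wedge\dots\wedge q_m$. Projecting to the $i$th term gives a weighting $\nu^i_k$ of $U^i_k$. Then $p$ forces
\[ 1-\nu_k(\dot G)\leq\sum_{i\leq m}\bigl(1-\nu^i_k(\dot G)\bigr)\longrightarrow0.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $\BB$ be sweet on average, and let $\pi\colon\bA_0\to\bA_1$ be an isomorphism with $\bA_0,\bA_1\leq\BB$. There is $\BB'\geq\BB$, sweet on average and of size at most $|\BB|^{\aleph_0}$, such that $\pi$ extends to an isomorphism between two complete subalgebras of $\BB'$ that both contain $\BB$.
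\end{lemma}

\begin{proof}
We use the amalgamation of \cite{Sh84}. Let $\BB^*$ be the completion of the forcing that first adds an $\bA_1$-generic filter $H$ and then forces with the product of the quotients $\BB/H$ and $\BB/\pi^{-1}[H]$. The two factors yield $\BB$-generic filters $G_0$ and $G_1$ over $V$. The maps $e_i(b)=\bv{b\in\dot G_i}$ are complete embeddings of $\BB$ into $\BB^*$, with $e_1(a)=e_0(\pi(a))$ for $a\in\bA_0$. The nonzero meets $e_0(b)\wedge e_1(b')$ are dense. By Lemma \ref{lem:meets}, $\BB^*$ is sweet on average. By Lemma \ref{lem:ccc}, its size is at most $|\BB|^{\aleph_0}$.

Identify $\BB$ with its image under $e_0$. Then $e_1$ extends $\pi$ and has domain $\BB$. Repeating the construction for $\BB^*$ and $e_1^{-1}$ gives $\BB'\geq\BB^*$ and an extension of $e_1^{-1}$ with domain $\BB^*$. The inverse of this extension is as required.
\end{proof}

Hechler forcing $\DD$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$. We have $(t,g)\leq(s,f)$ if $t\supseteq s$, $g\geq f$ pointwise, and $t(i)\geq f(i)$ for $|s|\leq i<|t|$. If $d$ is the generic real, then $(s,f)$ is in the generic filter if and only if $s\subseteq d$ and $d(i)\geq f(i)$ for all $i\geq|s|$.

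\begin{lemma}\label{lem:hechler}
If $\BB$ is sweet on average, then so is the completion of $\BB*\dot\DD$.
\end{lemma}

\begin{proof}
Let $\cU$ be a witness for $\BB$. For $U\in\cU$, $s\in\omega^{<\omega}$ and finite $F\subseteq\cU\times\omega\times\omega$, let $W(U,s,F)$ be the set of conditions $(q,(\check s,\dot g))$ such that $q\in U$ and, for each $(U',i,v)\in F$, some element of $U'$ forces $\dot g(i)=v$. We show that the images of these countably many sets in the completion form a witness. Weightings of the images lift to weightings of the sets themselves, so we work with the latter.

The conditions $(p,(\check s,\dot f))$ with $p$ good and $\Vdash\dot f\in\omega^\omega$ are dense. Fix one. By the c.c.c., there are triples $(a_j,i_j,v_j)$, $j<\omega$, such that $a_j$ is good, $a_j\Vdash\dot f(i_j)=v_j$, and $\{a_j\mid i_j=i\}$ is predense for each $i$. Let $\langle U_k\rangle_k$ concentrate at $p$ and $\langle U^j_k\rangle_k$ at $a_j$. Our condition belongs to each of the sets
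\[ W_k=W\bigl(U_k,s,\{(U^j_k,i_j,v_j)\mid j<k\}\bigr). \]
Let $\nu_k$ be weightings of $W_k$. For $j<k$, send each $(q,(\check s,\dot g))$ in the support of $\nu_k$ to an element of $U^j_k$ that forces $\dot g(i_j)=v_j$. Let $\nu^j_k$ be the resulting weighting of $U^j_k$.

Let $G*H$ be a generic filter containing $(p,(\check s,\dot f))$, and put $f=\dot f^G$. As $\langle U_k\rangle$ concentrates at $p$, the $\nu_k$-weight of the conditions with first coordinate in $G$ tends to $1$. In $V[G]$, let $\rho_k$ be the image of $\nu_k$ under $(q,(\check s,\dot g))\mapsto\dot g^G$. It remains to show that $\rho_k\{g\mid(s,g)\in H\}\to1$.

Given $i$, choose $j$ with $i_j=i$ and $a_j\in G$. For $k>j$ we have
\[ \rho_k\{g\mid g(i)=f(i)\}\geq\nu^j_k(G)\longrightarrow1. \]
So in $V[G]$ we can choose $l_k\to\infty$ such that $\rho_k(E_k)\to1$, where $E_k$ is the finite set of all $g$ in the support of $\rho_k$ with $g\res l_k=f\res l_k$. At each $i$, the functions in $\bigcup_kE_k$ take only finitely many values. Hence they have a pointwise bound $h\in V[G]$.

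The Hechler real $d$ satisfies $d(i)\geq h(i)$ for all $i\geq l$, for some $l$. Suppose that $l_k\geq l$, $g\in E_k$ and $i\geq|s|$. If $i<l_k$, then $d(i)\geq f(i)=g(i)$. Otherwise $d(i)\geq h(i)\geq g(i)$. Thus $(s,g)\in H$ for all $g\in E_k$ once $k$ is large.
\end{proof}

The next lemma is the reason for using weightings instead of single conditions. A \emph{test} is a sequence $z=\langle z_m\mid m\geq1\rangle$ with $z_m\subseteq2^m$ and $\sum_m|z_m|2^{-m}<\infty$. If $z\in V$ is a test and $r$ is random over $V$, then $r\res m\in z_m$ for only finitely many $m$. A set $T\subseteq2^{<\omega}$ is \emph{thick} if $|T\cap2^m|\geq m^3$ for all large $m$.

\begin{lemma}\label{lem:thick}
Let $\BB$ be sweet on average and let $G$ be $\BB$-generic over $V$. For each sequence $\langle T_j\mid j<\omega\rangle\in V[G]$ of thick sets, there is a test $z\in V$ such that each $T_j$ meets $z_m$ for infinitely many $m$.
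\end{lemma}

\begin{proof}
Suppose that $q$ forces $\langle\dot T_j\rangle$ to be a counterexample, and work in $V$. For each test $z$, choose a good $p_z\leq q$ and $j_z,n_z<\omega$ with
\[ p_z\Vdash\forall m\geq n_z\ (z_m\cap\dot T_{j_z}=\emptyset). \]
Let $\lambda_m$ be the probability measure on $\mathcal P(2^m)$ that includes each string independently with probability $m^{-2}$, and let $\lambda=\prod_m\lambda_m$. The expectation of $\sum_m|z_m|2^{-m}$ is finite, so $\lambda$-almost every $z$ is a test. Consider the countably many sets of tests
\[ Z(U,j,n)=\{z\mid p_z\in U,\ j_z=j,\ n_z=n\}\qquad(U\in\cU,\ j,n<\omega). \]
Choose a test $z$ outside all those that are $\lambda$-null. Write $p,j,n$ for $p_z,j_z,n_z$, and let $\langle U_k\rangle$ concentrate at $p$. Each $Z_k=Z(U_k,j,n)$ contains $z$ and is therefore not null.

Let $S_{k,m}=\{z'_m\mid z'\in Z_k\}$. Since $Z_k\subseteq\prod_mS_{k,m}$, we have $\prod_m\lambda_m(S_{k,m})>0$. So there is $m_k>\max(k,n)$ with $\lambda_{m_k}(S_{k,m_k})\geq1/2$. For each $w\in S_{k,m_k}$, choose $p_{k,w}\in U_k$ forcing $w\cap\dot T_j=\emptyset$. Condition $\lambda_{m_k}$ on $S_{k,m_k}$, and let $\nu_k$ be its image under $w\mapsto p_{k,w}$.

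Let $G\ni p$ be generic. If $p_{k,w}\in G$, then $w$ misses the thick set $\dot T_j^G$. Hence for all large $k$,
\[ \nu_k(G)\leq2\,(1-m_k^{-2})^{m_k^3}\leq2e^{-m_k}. \]
This contradicts concentration at $p$.
\end{proof}

\section{Proof of the main theorem}

A chain of algebras is \emph{continuous} if it is $\leq$-increasing and each algebra at a limit stage is the completion of the union of its predecessors. We use two standard facts.

First, let $\kappa>\omega$ be regular. The union of a continuous chain of length $\kappa$ of $\kappa$-c.c.\ algebras is $\kappa$-c.c., and hence complete; see \cite{ST} and \cite[Chapter 16]{Je}. Every countable sequence of ordinals in the extension then appears at an intermediate stage.

Second, suppose that $c$ is Cohen over an inner model $W$ and that some real dominates $W[c]$. Then the Cohen reals over $W$ form a comeager set \cite{Tr}. The parity sequence of a Hechler real is Cohen, so this applies after two Hechler steps.

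\begin{lemma}\label{lem:chain}
Assume $\CH$. There is a continuous chain $\langle\BB_\alpha\mid\alpha<\omega_1\rangle$ of algebras that are sweet on average, with union $\BB$, such that:
\begin{enumerate}
\item[(a)] $\BB_0$ is the completion of the side-by-side product of two copies of random forcing;
\item[(b)] each $\BB_{\alpha+1}$ is the completion of $\BB'_\alpha*\dot\DD$ for some $\BB'_\alpha\geq\BB_\alpha$;
\item[(c)] every isomorphism between countably generated complete subalgebras of $\BB$ extends to an automorphism of $\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
All algebras will have size $\aleph_1$. Lemmas \ref{lem:random} and \ref{lem:meets} give sweetness on average at stage $0$ and at limit stages. A \emph{task} is an isomorphism between countably generated complete subalgebras of some $\BB_\beta$. It is determined by its values on countably many generators, so each $\BB_\beta$ gives rise to at most $\aleph_1$ tasks. By bookkeeping, we consider one task at each stage, and each task at unboundedly many stages.

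Suppose that $\pi$ is considered at stage $\alpha$. We shall define an isomorphism $\pi_\alpha$ whose domain and range lie between $\BB_\alpha$ and $\BB_{\alpha+1}$, and which extends $\pi$ and the maps $\pi_\xi$ from the earlier stages devoted to $\pi$. If there are no such stages, let $\sigma=\pi$. If there is a last one $\xi$, let $\sigma=\pi_\xi$. Otherwise let $\gamma\leq\alpha$ be their supremum. The union of the earlier maps is then an automorphism of $\bigcup_{\xi<\gamma}\BB_\xi$, and we let $\sigma$ be its extension to $\BB_\gamma$.

Apply Lemma \ref{lem:amalg} to $\BB_\alpha$ and $\sigma$ to get $\BB'_\alpha$ and $\pi_\alpha$. Define $\BB_{\alpha+1}$ by (b); it is sweet on average by Lemma \ref{lem:hechler}. In the end, the union of the maps $\pi_\alpha$ belonging to a task is an automorphism of $\BB$. This gives (c).
\end{proof}

Fix such a chain and a $\BB$-generic filter $G$, and write $G_\alpha=G\cap\BB_\alpha$. The next step is the homogeneity argument of Solovay and Shelah.

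Let $\bA\leq\BB$ be countably generated, and let $\bA'$ be the completion of $\bA^+\times2^{<\omega}$. Call a $\BB$-name $\dot x$ \emph{full over $\bA$} if it is forced to be a Cohen real over $V[\dot G\cap\bA]$ and $a\wedge\bv{s\subseteq\dot x}\neq0$ for all $a\in\bA^+$ and $s\in2^{<\omega}$. In this case, $(a,s)\mapsto a\wedge\bv{s\subseteq\dot x}$ induces a complete embedding $e_{\dot x}\colon\bA'\to\BB$.

\begin{lemma}\label{lem:homog}
Let $\bA\leq\BB$ be countably generated.
\begin{enumerate}
\item[(a)] Every Cohen real over $V[G\cap\bA]$ in $V[G]$ has a name that is full over $\bA$.
\item[(b)] For each formula $\varphi$ and each $\bA$-name $\dot t$, there is $w\in\bA'$ such that $\bv{\varphi(\dot x,\dot t)}=e_{\dot x}(w)$ for all $\dot x$ that are full over $\bA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\beta$ such that $\bA\leq\BB_\beta$ and the given real has a $\BB_\beta$-name $\dot y$. Let $\dot c$ name the parity sequence of the Hechler real added over $\BB'_\beta$, and let $i=\dot c^G(0)$. Let $\dot x$ name $\dot y$ if $\dot c(0)=i$ and $\dot y$ is Cohen over $V[\dot G\cap\bA]$. Otherwise let it name $\langle\dot c(k+1)\mid k<\omega\rangle$. Then $\dot x^G=\dot y^G$, and the case $\dot c(0)\neq i$ ensures fullness.

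(b) Fix a full name $\dot x$. Let $\EE$ be the range of $e_{\dot x}$, and let $b=\bv{\varphi(\dot x,\dot t)}$. Every automorphism of $\BB$ that fixes $\EE$ pointwise fixes $b$. We claim that $b\in\EE$.

Let $h(q)$ denote the least element of $\EE$ above $q$. If $b\notin\EE$, then $u=h(b)\wedge h(\neg b)\neq0$. The element $b'=b\mathbin\triangle u$ satisfies $h(b')=h(b)$ and $h(\neg b')=h(\neg b)$. Therefore
\[ (a_0\wedge b)\vee(a_1\wedge\neg b)\longmapsto(a_0\wedge b')\vee(a_1\wedge\neg b')\qquad(a_0,a_1\in\EE) \]
is a well-defined automorphism of the countably generated complete subalgebra $\EE[b]$. It fixes $\EE$ pointwise and moves $b$. By Lemma \ref{lem:chain}(c) it extends to $\BB$, a contradiction.

So $b=e_{\dot x}(w)$ for some $w$. If $\dot x'$ is another full name, extend $e_{\dot x'}\circ e_{\dot x}^{-1}$ to an automorphism $\pi$ of $\BB$. Then $\pi$ fixes $\dot t$, and $\pi(\dot x)=\dot x'$ is forced. Hence $\bv{\varphi(\dot x',\dot t)}=\pi(b)=e_{\dot x'}(w)$.
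\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $V=L$, and let $\BB$ and $G$ be as above.

\emph{The Baire property.} Let $S=\{x\mid\varphi(x,t)\}$ in $V[G]$, where $t$ is a countable sequence of ordinals. By the c.c.c., $t$ has an $\bA$-name for some countably generated $\bA\leq\BB$. Take $w$ as in Lemma \ref{lem:homog}. For every Cohen real $x$ over $V[G\cap\bA]$, that lemma gives
\[ x\in S\iff\exists(a,s)\leq w\ (a\in G\text{ and }s\subseteq x). \]
The right side defines an open set. Since $\bA$ is contained in some $\BB_\beta$, the Cohen reals over $V[G\cap\bA]$ are comeager. So $S$ has the Baire property.

\emph{The relation.} Let $+$ be coordinatewise addition modulo $2$. Identifying $(2^\omega)^4$ with $2^\omega$, put
\[ R=\{(x,(y_1,\dots,y_4))\mid\text{each $y_i$ is random over $L$ and }x=y_1+\dots+y_4\}. \]
A real is random over $L$ if and only if it avoids every null $G_\delta$ set with a constructible code. So $R$ is $\Pi^1_2$.

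\emph{The relation is total.} Let $\dot r_0,\dot r_1$ name the two random reals added by $\BB_0$. We recall why their sum is Cohen. For a condition $(A_0,A_1)$, the function $x\mapsto\mu(A_0\cap(A_1+x))$ is continuous and has positive integral. So it is positive on some basic open set $[s]$. For each $s'\supseteq s$ there is then $u\in2^{|s'|}$ such that $(A_0\cap[u],A_1\cap[u+s'])$ is a condition. This condition forces $s'\subseteq\dot r_0+\dot r_1$. Thus the sum meets every dense open set of the ground model. For the trivial condition we can take $s=\emptyset$, so $\dot r_0+\dot r_1$ is full over the trivial algebra.

Apply Lemma \ref{lem:homog} to the trivial algebra and the formula ``$x$ is a sum of two reals that are random over $L$''. The name $\dot r_0+\dot r_1$ shows that $w=1$. Hence every member of the comeager set $C$ of Cohen reals over $L$ is such a sum. For any real $x$, the comeager sets $C$ and $C+x$ intersect, so $x\in C+C$. Therefore $p[R]=2^\omega$.

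\emph{There is no uniformization.} Suppose that $(f_1,\dots,f_4)$ is a Borel function contained in $R$ whose domain is a nonmeager Borel set. After shrinking the domain, we may assume that it is a dense $G_\delta$ subset $X$ of some $[s_0]$ and that each $f_i$ is continuous on $X$. For $s\supseteq s_0$, let
\[ T_s=\{f_i(x)\res m\mid x\in X\cap[s],\ 1\leq i\leq4,\ m<\omega\}. \]
Every extension of $s$ of length $m$ is an initial segment of a member of $X$, and hence a sum of four members of $T_s\cap2^m$. So $|T_s\cap2^m|^4\geq2^{m-|s|}$, and $T_s$ is thick.

The sequence $\langle T_s\mid s\supseteq s_0\rangle$ lies in some $V[G_\alpha]$. Lemma \ref{lem:thick}, applied to $\BB_\alpha$, gives a test $z\in L$ such that each $T_s$ meets infinitely many $z_m$. It follows that each set
\[ O_n=\{x\in X\mid\exists i\ \exists m\geq n\ (f_i(x)\res m\in z_m)\} \]
is dense and open in $X$. By the Baire category theorem, there is $x\in\bigcap_nO_n$. For some $i$ we have $f_i(x)\res m\in z_m$ for infinitely many $m$. Then $f_i(x)$ is not random over $L$, a contradiction.
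\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Random forcing}

For measure, we separate regularity from uniformization by adding the relation as a predicate. The idea of preserving unbounded reals while amalgamating over random subalgebras is due to Shelah \cite{Sh85}.

\begin{theorem}\label{thm:measure}
Suppose that $\kappa$ is inaccessible. In some generic extension, there is $R\subseteq2^\omega\times\omega^\omega$ with $p[R]=2^\omega$ such that $R$ has no perfect subset and every set of reals definable from $R$ and a countable sequence of ordinals is Lebesgue measurable.
\end{theorem}

Thus $L(\RR,R)$ satisfies $\ZF+\DC$ and all its sets of reals are Lebesgue measurable, but $R$ has no Borel uniformization on any uncountable Borel set. The inaccessible is necessary for this by \cite{Sh84}.

\begin{proof}
Consider pairs $(\BB,\dot R)$, where $\dot R$ is a $\BB$-name for a subset of $2^\omega\times\omega^\omega$. We identify names that are forced to be equal. Call $\bA\leq\BB$ \emph{strong} if there is an $\bA$-name $\dot R_\bA$ such that $\BB$ forces
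\[ \dot R_\bA\subseteq\dot R,\text{ and $y$ is unbounded over $V[\dot G\cap\bA]$ for all }(x,y)\in\dot R\setminus\dot R_\bA. \]
Then $\dot R_\bA$ names $\dot R\cap V[\dot G\cap\bA]$. An isomorphism between strong subalgebras $\bA_0$ and $\bA_1$ is \emph{strong} if it sends $\dot R_{\bA_0}$ to $\dot R_{\bA_1}$. A pair $(\BB',\dot R')$ \emph{extends} $(\BB,\dot R)$ if $\BB$ is strong in it and $\dot R'_\BB=\dot R$. In that case, a subalgebra of $\BB$ is strong for one pair if and only if it is strong for the other.

Let $\pi$ be a strong isomorphism. Form $\BB^*$ as in Lemma \ref{lem:amalg}, and let $\dot R^*$ name $e_0(\dot R)\cup e_1(\dot R)$. We claim that both copies of $\BB$ are strong in $(\BB^*,\dot R^*)$. The models $V[G_0]$ and $V[G_1]$ are mutually generic over $W=V[H]$, and the two copies of $R$ agree on $W$. So it suffices to show that a real $y\in V[G_1]$ bounded by some $f\in V[G_0]$ is bounded by a real in $W$. Suppose that $(p_0,p_1)$ forces $\dot y\leq\dot f$ pointwise over $W$. In $W$, let $g(k)$ be the least value of $\dot f(k)$ forced by some extension of $p_0$. Then $p_1\Vdash\dot y\leq g$, which proves the claim. So the construction in Lemma \ref{lem:amalg} yields an extension of the pair and a strong isomorphism extending $\pi$.

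Now repeat the construction of Lemma \ref{lem:chain} for $\kappa$ steps, starting from the trivial algebra and the empty relation. We build a chain of extensions $(\BB_\alpha,\dot R_\alpha)$ with $|\BB_\alpha|<\kappa$, taking the union of the relations at limits. The tasks are all strong isomorphisms within the pairs $(\BB_\beta,\dot R_\beta)$. In place of the Hechler step, add a random real and then collapse the continuum to $\omega$. Choose a name for a real $y$ unbounded over the $\BB'_\alpha$-extension, and add to the relation all pairs $(x,y)$ with $x\in2^\omega$ in that extension.

Let $(\BB,\dot R)$ be the union, let $G$ be $\BB$-generic, and let $R=\dot R^G$. The algebra $\BB$ is $\kappa$-c.c., and the reals of each $V[G_\alpha]$ are countable in $V[G]$. Every strong isomorphism between subalgebras of size ${<}\kappa$ extends to an automorphism of $\BB$ fixing $\dot R$. By construction, $p[R]=2^\omega$.

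A compact set $K\subseteq R$ is coded in some $V[G_\alpha]$, so the second coordinates of its elements are bounded by a real in $V[G_\alpha]$. Since $\BB_\alpha$ is strong, $K\subseteq V[G_\alpha]$, and $K$ is countable. Hence $R$ has no perfect subset.

Finally, let $S=\{x\mid\varphi(x,t,R)\}$ with $t\in V[G_\alpha]$. Put $\bA=\BB_\alpha$, and let $\bA'$ be the completion of $\bA$ followed by random forcing. Now call $\dot x$ full if it is forced to be random over $V[\dot G\cap\bA]$ and the induced complete homomorphism $e_{\dot x}\colon\bA'\to\BB$ is injective. The proof of Lemma \ref{lem:homog}(a), with $\dot c$ the random real added over $\BB'_\beta$, shows that every random real over $V[G_\alpha]$ has a full name.

The subalgebras $\EE$ and $\EE[b]$ in the proof of Lemma \ref{lem:homog}(b) now generate a random extension of $V[G_\alpha]$. Random forcing is $\omega^\omega$-bounding, so they are strong, with associated name $\dot R_\alpha$. The two isomorphisms used in that proof fix $\bA$ pointwise. They are therefore strong and extend to automorphisms fixing $\dot R$. So the same proof gives $w\in\bA'$ with $\bv{\varphi(\dot x,\dot t,\dot R)}=e_{\dot x}(w)$ for all full $\dot x$. In $V[G_\alpha]$, $w$ determines a Borel set that agrees with $S$ on all random reals over $V[G_\alpha]$. These reals form a conull set, so $S$ is measurable.
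\end{proof}

\subsection{Solovay's model}

Question 6.1 of \cite{MS} asks whether projective uniformization up to $I$ holds in Solovay's model whenever $\PP_I$ is proper. As reported there, Khomskii and Ikegami asked the corresponding question for $I$-measurability of all sets. Positive answers are known under additional assumptions. Ikegami \cite{Ik} proved measurability for strongly proper $\PP_I$, and Schilhan \cite{Sc} proved uniformization for suitably definable ideals with his universality property.

The next theorem answers both questions negatively. Its forcing is the coding of Jensen and Solovay \cite{JS}. For related failures of absoluteness over Solovay models, see Bagaria and Bosch \cite{BB}.

\begin{theorem}\label{thm:solovay}
Let $\kappa$ be the least inaccessible cardinal of $L$, and let $G$ be $\Col(\omega,{<}\kappa)$-generic over $L$. In $L[G]$, there is an ordinal definable $\sigma$-ideal $I$ such that $\PP_I$ is c.c.c.\ and some projective set is not $I$-measurable.
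\end{theorem}

\begin{proof}
Work in $L[G]$, where $\kappa=\omega_1$. Let $C$ be the club of uncountable limit cardinals of $L$ below $\kappa$. All of them are singular in $L$.

Let $\QQ_0$ add surjections $h_\alpha\colon\omega\to\alpha$ for $0<\alpha<\kappa$ by finite conditions. This forcing is c.c.c. Write $H_\delta=\langle h_\alpha\mid0<\alpha<\delta\rangle$. Each $\delta\in C$ is countable in $L[H_\delta]$, since it is singular in $L$. Let $a_\delta$ be the least real coding $H_\delta$ in the canonical wellorder of $L[H_\delta]$. These reals are distinct, so the sets $S_{\delta,k}=\{(k,a_\delta\res m)\mid m<\omega\}$ are almost disjoint subsets of $\omega\times2^{<\omega}$.

Let $\delta'$ denote the successor of $\delta$ in $C$. Let $\QQ_1$ be the almost disjoint coding, as in Example \ref{ex:nonproper}, that adds a set $x_0$ with
\[ x_0\cap S_{\delta,k}\text{ finite}\iff a_{\delta'}(k)=1. \]
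Let $\dot x$ name a real that recursively codes $x_0$ and $a_{\min C}$. In $L[x]$ we can recover all $H_\delta$ and $a_\delta$ by recursion along $C$, using $x_0$ at successors and taking the union of the earlier $H_\delta$ at limits. So the c.c.c.\ forcing $\QQ=\QQ_0*\dot\QQ_1$ forces $\omega_1^{L[\dot x]}=\kappa$. In particular, it forces $\dot x\notin L[G]$.

Let $I=\{B\text{ Borel}\mid\ \Vdash_\QQ\dot x\notin B\}$. This is an ordinal definable $\sigma$-ideal containing the singletons. The map $B\mapsto\bv{\dot x\in B}$ preserves incompatibility, so $\PP_I$ is c.c.c. Moreover,
\begin{equation}\label{eq:unbounded}
\text{for all $B\in\PP_I$ and $\delta<\kappa$, there is $x\in B$ with }\delta<\omega_1^{L[x]}.
\end{equation}
Indeed, the existence of such an $x$ is a $\Sigma^1_2$ statement about codes for $B$ and $\delta$. It holds in some $\QQ$-generic extension, so Shoenfield absoluteness applies.

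For each real $x$ of $L[G]$, the ordinal $\omega_1^{L[x]}<\kappa$ is regular in $L$ and thus not in $C$. As $C$ is closed,
\[ \gamma(x)=\sup\bigl(\{\omega\}\cup(C\cap\omega_1^{L[x]})\bigr) \]
is countable in $L[x]$. Let $u(x)$ be the $<_{L[x]}$-least code for a wellorder of $\omega$ of type $\gamma(x)$. Since $C$ is definable over $L_\kappa$, the function $u$ is definable over the hereditarily countable sets. So it is projective.

Suppose that all projective sets are $I$-measurable. By Lemma \ref{lem:reading}(d), $u$ is Borel on some $B\in\PP_I$. By the boundedness theorem for analytic sets of wellorders, there is $\delta\in C$ with $\gamma(x)<\delta$ for all $x\in B$. This contradicts \eqref{eq:unbounded}.
\end{proof}

The example also works in the choiceless Solovay model $L(\RR)^{L[G]}$. This model contains the set of Borel codes for $I$, as it contains all ordinal definable sets of reals of $L[G]$ \cite{So}. The forcing $\PP_I$ is proper there, because every predense set has a countable predense subset.

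Some restriction on $\kappa$ is needed. Schindler \cite{Schi} showed that if $\kappa$ is remarkable in $L$, then every real added by proper forcing over $L[G]$ lies in an extension of $L$ by a forcing of size ${<}\kappa$. In that case, projective uniformization up to $I$ holds in $L[G]$ for all proper $\PP_I$ by \cite[Lemma 3.8 and Theorems 3.6 and 1.3]{MS}.

\section{Open questions}

Theorem \ref{thm:measure} does not settle the projective problem for measure.

\begin{question}
Is it consistent that all projective sets are Lebesgue measurable while $\PI^1_2$ uniformization up to null sets fails?
\end{question}

The model of Friedman and Schrittesser \cite{FS}, which combines amalgamation with Jensen coding, is a natural candidate. In the other direction, the failure of uniformization in Theorem \ref{thm:measure} is stronger than the one in Theorem \ref{thm:main}, since it applies to every ideal.

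\begin{question}
Is it consistent that all projective sets have the Baire property while some total projective relation has no perfect subset?
\end{question}

\end{document}
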